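\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Def}{Definition}[section]
\newtheorem{hyp}[Def]{Hypothesis}
\newtheorem{lemma}[Def]{Lemma}
\newtheorem{proposition}[Def]{Proposition}
\newtheorem{notation}[Def]{Notation}
\newtheorem*{theorem*}{Main Theorem}
\newtheorem*{corollary*}{Corollary}
\DeclareMathOperator{\Aut}{Aut}\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\PSL}{PSL}\DeclareMathOperator{\PSU}{PSU}\DeclareMathOperator{\PSp}{PSp}
\newcommand{\F}{\mathcal F}\newcommand{\U}{\mathcal U}\newcommand{\M}{\mathcal M}
\newcommand{\GF}{\mathbb F}\newcommand{\la}{\langle}\newcommand{\ra}{\rangle}

\begin{document}
\title[Fusion systems on Sylow subgroups of groups of Lie type]{The saturated fusion systems on a Sylow $p$-subgroup of a group of Lie type in characteristic $p$}
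\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be a Sylow $p$-subgroup of a finite simple group $G$ of Lie type in characteristic $p$ and of Lie rank at least three. We show that, with finitely many exceptions for each $p$, no saturated fusion system $\F$ on $S$ is exotic, and those with $O_p(\F)=1$ come from groups between $G$ and $\Aut(G)$. Together with the known results in rank two, this settles a conjecture of Parker and Semeraro.
\end{abstract}

Parker and Semeraro \cite[Conjecture 2]{PS} made the following conjecture. {\it Fix a prime $p$, let $G$ run through the finite simple groups of Lie type in characteristic $p$ other than $\PSp_4(p^a)$, and let $S$ be a Sylow $p$-subgroup of $G$. Then, with finitely many exceptions, every saturated fusion system $\F$ on $S$ with $O_p(\F)=1$ is $\F_S(H)$ for some $G\le H\le \Aut(G)$.}

Lie rank two is understood by work of several authors, completed by van Beek \cite{RV,Cl,vB1,vB2}. In higher rank the published results concern individual groups. For $p=2$ these include the groups with $|S|\le 2^9$ \cite{AOV}, the group $\PSL_5(2)$ \cite{OV}, and $\Omega_8^+(2)$, treated by Stroth \cite{St}. The last two are real exceptions: their Sylow $2$-subgroups also occur in $\mathrm M_{24}$ and $\mathrm P\Omega_8^+(3)$ respectively. Stroth expects that there are no exotic fusion systems once rank and field are large. We show that it suffices for either of them to be large.

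\begin{theorem*}
Let $p$ be a prime. For all but finitely many simple groups $G$ of Lie type in characteristic $p$ and of Lie rank at least three, every saturated fusion system $\F$ on a Sylow $p$-subgroup $S$ of $G$ has the following properties.
\begin{itemize}
\item[(i)] After applying an automorphism of $S$, each essential subgroup is the unipotent radical of a minimal parabolic subgroup of $G$ containing $S$.
\item[(ii)] $\F$ is the fusion system of a finite group.
\item[(iii)] If $O_p(\F)=1$, then $\F\cong\F_S(H)$, where $G\le H\le\Aut(G)$ and $p$ does not divide $|H:G|$.
\end{itemize}
\end{theorem*}

\begin{corollary*}
The conjecture of Parker and Semeraro holds for every prime, provided the groups $\PSU_3(p^a)$ with $p$ odd are left out.
\end{corollary*}

The proviso is needed for a trivial reason: these groups have the same Sylow $p$-subgroups as $\PSL_3(p^a)$. We do not determine the finite list of exceptions.

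As in \cite{St}, the proof first finds the essential subgroups and then builds a parabolic system. Let $E$ be essential. There are two cases.

In Section \ref{sec:rank} the group $G$ is classical of large rank and the field is arbitrary. We show that an automorphism of $E$ outside a strongly $p$-embedded subgroup preserves the centre of the radical of the stabilizer of some singular subspace. The commutator map of this radical determines the classical geometry, and the Borel--Tits Theorem then identifies $E$.

In Section \ref{sec:field} the type is fixed and the field is large. The automizer of $E$ then contains a group of Lie rank one, whose modules are very small compared with its order. So the eigenvalues of a Cartan element can be given signs. If this element acts on $S$, the signs force $E$ to be a product of root subgroups, and an argument in the root system finishes the proof. In Section \ref{sec:F} we show that the element does act on $S$.

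Parabolic systems in fusion systems were studied by Onofrei \cite{On}. In Section \ref{sec:F} we construct the completion of our amalgam directly, following the method of Tits \cite{Ti2}. Lemma \ref{lem:L} adapts a standard argument on groups generated by two conjugates of an abelian subgroup (compare \cite{MSS}). The use of the ring of adjoints in Lemma \ref{lem:Rj} is as in \cite{BW}. The classification of the finite simple groups is used in Lemmas \ref{lem:H1}, \ref{lem:size} and \ref{lem:K}.

\section{Preliminaries}\label{sec:prem}

Our references are \cite{AKO} for fusion systems and \cite{GLS} for groups of Lie type. Throughout, $p$ is fixed, $G$ is defined over $\GF_q$ with $q=p^a$ and has Lie rank at least three, and $\F$ is a saturated fusion system on a Sylow $p$-subgroup $S$ of $G$. The simple roots are $\alpha_i$, $i\in I$. For $J\subseteq I$, let $U_J$ be the radical of the standard parabolic subgroup whose Levi complement has the simple roots in $J$. Put $U_i=U_{\{i\}}$.

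Fix a centric linking system for $\F$ \cite{Ch}, and let $G_Q$ be the automorphism group in it of a centric subgroup $Q$. Thus $Q\unlhd G_Q$, $C_{G_Q}(Q)\le Q$ and $G_Q/Z(Q)=\Aut_\F(Q)$. If $Q$ is fully normalized, then $N_S(Q)$ is a Sylow $p$-subgroup of $G_Q$. For centric $Q\unlhd Q'$, restriction identifies $N_{G_{Q'}}(Q)$ with $N_{G_Q}(Q')$. By the Alperin--Goldschmidt Theorem \cite[Theorem I.3.5]{AKO}, $\F$ is generated by $G_S$ and the groups $G_E$ with $E$ essential.

\begin{hyp}\label{hyp}
$E$ is essential and $T=N_S(E)$. The subgroup $M_0$ of $G_E$ contains $T$, and $M_0/E$ is strongly $p$-embedded in $G_E/E$. The subgroup $M$ of $G_E$ is minimal subject to $T\le M\not\le M_0$.
\end{hyp}

A $p$-subgroup of $G_E$ which is not in $E$ lies in a unique conjugate of $M_0$. For $g\in M\setminus M_0$ we have $T\cap M_0^g=E$ and $M=\la T,g\ra$.

\begin{lemma}\label{lem:basic}
Assume Hypothesis \ref{hyp}.
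\begin{itemize}
\item[(a)] If $N\unlhd M$ and $N\cap T\not\le E$, then $O^p(M)\le N$.
\item[(b)] Let $g\notin M_0$. A $p$-subgroup of $G_E$ which is normalized by an element of $T\setminus E$ and by an element of $T^g\setminus E$ lies in $E$.
\item[(c)] Let $N\unlhd S$. If $N$ centralizes the factors of an $M$-invariant series from $N\cap E$ to $1$, then $N\le E$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) the Frattini argument gives $NT\not\le M_0$, so $M=NT$. Part (b) follows from the remark before the lemma. If (c) fails, then $N_N(E)\not\le E$, and $N_N(E)$ stabilizes an $M$-invariant series of $E$. By (a), $O^p(M)$ centralizes $E$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:L}
Assume Hypothesis \ref{hyp}, and read all groups modulo a subgroup of $E$ which is normal in $S$ and in $M$. Let $Q\unlhd S$ with $Q\not\le E$, and put $B=N_Q(E)$. Let $V\le Z(Q)\cap E$ be elementary abelian and normal in $T$, with $[V^x,B]\le V$ for all $x\in M\setminus M_0$. Then there is $g\in M\setminus M_0$ with $g\in L=\la B,B^g\ra$ such that the following hold for $Y=V\cap V^g$ and $D=V^g/Y$.
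\begin{itemize}
\item[(a)] $L$ normalizes $VV^g$ and centralizes $Y$.
\item[(b)] For $b\in B\setminus E$, the map $d\mapsto[d,b]Y$ is an isomorphism of $E$-modules from $D$ to $V/Y$. The same holds with $(B,V)$ and $(B^g,V^g)$ exchanged.
\item[(c)] Let $v\in V^g\setminus Y$ with $[v,E]\le Y$. Then $Q_v=\{x\in Q\mid [v,x]\in V\}$ is a subgroup, $|Q_v:Q\cap E|\le|D|$, and $C_Q(v)\le E$.
\item[(d)] If $Q$ is elementary abelian, $V=Q\cap E$ and $D\ne1$, then $|Q:V|\le|D|^p$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $g\notin M_0$ with $|L|$ minimal. Every element of $L\setminus M_0$ gives the same $L$, so we may take $g\in L$. Let $b\in B\setminus E$. A Sylow $p$-subgroup of $\la b,B^g\ra$ containing $b$ lies in $M_0$. It contains some $B^{gx}$ with $x\in\la b,B^g\ra$, and then $gx\in M_0$. So $\la B^{gx},B^g\ra$ is conjugate to some $\la B,B^{g'}\ra$ with $g'\notin M_0$. By minimality $L=\la b,B^g\ra$.

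Part (a) is immediate. The map in (b) is a homomorphism. It commutes with $E$ because $[E,b]\le Q\cap E$ and $[V^g,Q\cap E]\le Y$. A coset $dY$ in its kernel is fixed by $\la b,B^g\ra$ and hence by $g$, so $d\in V\cap V^g$. As $|D|=|V/Y|$, this proves (b).

The map $x\mapsto[v,x]Y$ is a homomorphism from $Q_v$ to $V/Y$ which commutes with $E$. Its kernel is $E$-invariant, contains $Q\cap E$, and by (b) contains no element of $B\setminus E$. So the kernel is $Q\cap E$, which gives (c). In (d) we have $Q_v/V=C_{Q/V}(v)$ and $v^p=1$.
\end{proof}

\begin{lemma}\label{lem:H1}
Let $N$ be a central product of a $p'$-group and quasisimple groups, and let $V$ be a finite $\GF_pN$-module. Then $|[V,N]|\le|V:C_V(N)|^2$.
\end{lemma}

\begin{proof}
We have $H^1(N,\GF_p)=0$. On a nontrivial irreducible module $X$, one of the given factors $N_1$ acts without fixed points. As $N_1$ is a $p'$-group or has two generators, $|H^1(N,X)|\le|H^1(N_1,X)|\le|X|$. Hence $|H^1(N,X)|\le|X|$ for all modules $X$. Now $V_1=[V,N]$ has no trivial quotient, so the dual of $C_{V_1}(N)$ embeds in $H^1(N,(V_1/C_{V_1}(N))^*)$.
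\end{proof}

\begin{Def}\label{def:good}\rm
Let $J_0$ be the set of $i\in I$ for which $U_i$ is essential. For $i\in J_0$ put $K_i=O^{p'}(G_{U_i})$. A nonempty set $J\subseteq J_0$ is {\it good} if the following hold. The groups $K_i$, $i\in J$, normalize $U_J$. Modulo $U_J$ they generate a central product of groups of Lie type in characteristic $p$, and they are the groups $O^{p'}(P)$ for its minimal parabolic subgroups $P$ containing $S$.
\end{Def}

\section{Some results about the Sylow $p$-subgroup}\label{sec:S}

Let $\Sigma$ be the relative root system of $G$, taken to be of type $BC_n$ for $\PSU_{2n+1}(q)$. Let $X_\gamma$ be the root subgroups, and put $V_\gamma=X_\gamma/X_{2\gamma}$. We write $\gamma<\delta$ if $\delta-\gamma$ is a sum of positive roots.

If $\gamma+\delta$ is a root, then $[X_\gamma,X_\delta]$ covers $V_{\gamma+\delta}$, with one exception: $p=2$, $G$ is $B_n(q)$, $C_n(q)$ or $F_4(q)$, and $\gamma,\delta$ are orthogonal short roots. We call these groups {\it degenerate}. For them $S$ is also a Sylow subgroup of the group with the dual root system, with the same root subgroups.

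For large $q$, a subgroup of $S$ which is invariant under all diagonal automorphisms is a product of root subgroups. We call it a {\it pattern subgroup}, and write $\Sigma(X)$ for the set of roots of a pattern subgroup or section $X$. We use the following consequence of the determination of $\Aut(S)$.

\begin{proposition}[\cite{Gi,Le1,Le2}]\label{prop:aut}
For large $q$, $\Aut(S)$ is the product of a normal $p$-subgroup and the group $\Gamma$ generated by the diagonal, field and graph automorphisms.
\end{proposition}

\begin{notation}\label{not:cl}\rm
In the rest of this section and in Section \ref{sec:rank}, $G$ is classical of Witt index $n$, the field is arbitrary, and $n$ exceeds a constant depending only on $p$. We write $\dim X=\log_q|X|$. The word ``bounded'' and the symbol $O(\cdot)$ refer to constants depending only on $p$. We treat $B_n(2^a)$ as $C_n(2^a)$.

Put $F=\GF_q$ for symplectic and orthogonal groups, and $F=\GF_{q^2}$ for unitary groups. We regard $\SL_{2n}(q)$ and $\SL_{2n+1}(q)$ as unitary groups over $F=\GF_q\times\GF_q$, acting on the sum of the natural module and its dual. For them a subspace is an $F$-submodule $X$, with two components $X^1$ and $X^2$.

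The group $S$ fixes a flag of totally singular subspaces $W_j=\la e_1,\dots,e_j\ra$, $j\le n$. Let $R_j$ be the radical of the stabilizer of $W_j$. Put $Z_j=C_{R_j}(W_j^\perp)$ and $\M_j=W_j^\perp/W_j$. The following facts are standard.
\begin{itemize}
\item $Z_j$ is the space of symmetric, alternating or skew-Hermitian tensors in $W_j\otimes\overline W_j$, according as $G$ is symplectic, orthogonal or unitary. We write $w\cdot w'=w\otimes\bar w'\pm w'\otimes\bar w\in Z_j$.
\item $R_j/Z_j=W_j\otimes\M_j$, and $[w\otimes u,w'\otimes u']=((u,u')w)\cdot w'$.
\item For $j\ge3$ we have $C_S(Z_j)=C_S(W_j\cdot W_j)=R_j$. If also $\M_j\neq0$, then $Z(R_j)=Z_j$ and $R_j'=W_j\cdot W_j$. These two subgroups coincide unless $G$ is symplectic and $p=2$.
\end{itemize}
Put $W=W_n$, $A=Z_n$, $R=R_n$ and $\U=S/R$. So $\U$ is the unitriangular group of $W$, and $\dim\M_n\le2$. The {\it support} of $x\in A$ is the least subspace $X$ with $x\in X\otimes\overline X$. Let $A(X)$ be the set of elements of $A$ with support in $X$. If $X\cap X'=0$, then $X\cdot X'\cong X\otimes\overline{X'}$.

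The {\it column} is $C_\U(W_{n-1})$. If $G$ is linear, there are instead two columns, namely the two factors of this group.
\end{notation}

\begin{lemma}\label{lem:lin}
Let $1\ne D\le\U$, $W'=C_W(D)$ and $\rho=\dim W/W'$.
\begin{itemize}
\item[(a)] If $\dim A/C_A(D)=O(n)$, then $\rho$ is bounded.
\item[(b)] If $\rho$ is bounded and $W'\le X\le W$, then $W'\cdot X$ has dimension at least $n\dim(X/W')-O(1)$ modulo $C_A(D)$. In particular, $\dim A/C_A(D)\ge n-O(1)$ for every $D\neq 1$.
\item[(c)] If $[W,D]\le W'$ and $\dim[w,D]>4\rho$ for all $w\notin W'$, then $C_A(D)=A(W')$.
\item[(d)] Let $C$ be a column, and suppose $\dim A/C_A(D)\le\dim A/C_A(C)+1$. Then $D$ consists of transvections with axis $W'$. If also $\dim D>8$, then $W_3\le W'$ and $C_A(D)=A(W')$.
\item[(e)] Suppose $D$ is elementary abelian, $[A,D,D]=0$ and $|D|\ge|A:C_A(D)|$. Then $G$ is orthogonal, $D$ is the column, and $|D|=|A:C_A(D)|$.
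\end{itemize}
\end{lemma}

\begin{proof}
For the first part of (b) we may assume that $D$ has at most $\rho$ generators, so that $[W,D]$ has bounded dimension. Choose a complement $X_0$ to $W'$ in $X$, and $Y\le W'$ of bounded codimension with $Y\cap[W,D]=0$. On $X_0\cdot Y\cong X_0\otimes\overline Y$ an element $d-1$ acts as $(d-1)\otimes1$. So $D$ fixes no nonzero element of $X_0\cdot Y$.

(a) Let $d\in D$ with $\dim[W,d]\ge4s$. By the Jordan form there is $X_0$ of dimension at least $s$ and at most $s+1$ with $X_0\cap X_0^d=0$. There is $Y$ of codimension $O(s)$ with $(Y+Y^d)\cap(X_0+X_0^d)=0$. Then $d$ fixes no nonzero element of $X_0\cdot Y$, so $\dim A/C_A(d)\ge s(n-O(s))$. Hence all the spaces $[W,d]$ have bounded dimension. If $\rho$ were too large, some subgroup of $D$ would have fixed space of large but bounded codimension, against (b). The second part of (b) now follows.

(c) Let $x\in C_A(D)$. A linear form $f$ vanishing on $W'$ is fixed by $D$, so the contraction $x(f)$ lies in $W'$. Hence, modulo $A(W')$, $x$ is a sum of at most $\rho$ terms $w\cdot w'$ with $w'\in W'$. The support of this sum is $D$-invariant and has dimension at most $4\rho$. So it lies in $W'$.

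(d) By (a) and (b), $W/W'$ is a simple $F$-module. So $D\cong[w,D]$ for $w\notin W'$. As $\dim[W_3,D]\le4$, the rest follows from (c).

(e) Let $1\ne d\in D$, $y\in[W,d]$ and $w\in C_W(d)$. Then $y\cdot w\in[A,d]$ is fixed by $D$. Since $C_W(d)$ has rank at least $n/p$, varying $w$ shows that $D$ fixes $y$ and that $y\cdot[w,D]=0$. So $D\le\Hom_F(W/W',W')$.

If $G$ is linear and $D$ centralizes a component of $W$, then $|D|<q^{\rho n}=|A:C_A(D)|$, a contradiction. In all other cases $y\cdot[w,D]=0$ shows that $C_W(d)=W'$ unless $d$ is a transvection. A group of transvections has a common centre or a common axis, so it has dimension at most $2n$. Considering the stabilizer of a vector outside $W'$, we get $\dim D\le4n$.

By (a) and (b), $D$ has bounded codimension in $\Hom_F(W/W',W')$. By (c), $C_A(D)=A(W')$. Now $|A:A(W')|\ge|\Hom_F(W/W',W')|$, with equality only if $W/W'$ carries no nonzero tensor of our kind. So $G$ is orthogonal, $\rho=1$, and $D=\Hom_F(W/W',W')$. As $D\le\U$, it is the column.
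\end{proof}

\begin{lemma}\label{lem:iso}
If $x\in R\setminus A$, then $|R:C_R(x)|\ge q^{n-1}$. There is a constant $c_0$ with the following property. Let $A\le J\le R$, with $J$ abelian and $\dim J/A>c_0$. Then $G$ is linear, or orthogonal with $p=2$. Moreover $A^+=C_S(J)$ is an elementary abelian self-centralizing normal subgroup of $S$, with $A^+/A=W\otimes u$ for some $u\in\M_n$, and $|R:A^+|=|A^+:A|=q^n$.
\end{lemma}

\begin{proof}
The first statement is clear from the commutator formula. Regard elements of $R/A$ as maps $\M_n\to W$. Write $x=\sum w_l\otimes u_l\in J/A$ with the least number of terms. Every $y\in J/A$ commutes with $x$, so it maps each $u_l$ into the image of $x$. If the $u_l$ span $\M_n$, then $\dim J/A$ is bounded.

So $\dim\M_n=2$, $G$ is not unitary, and every element of $J/A$ has the form $w\otimes u$. If $w\cdot w'\neq0$ or the two elements lie in the same component, then $w\otimes u$ and $w'\otimes u'$ commute only for $(u,u')=0$. As $\dim J/A$ is large, all the $u$ are proportional and isotropic. This excludes orthogonal groups with $p$ odd, and the remaining statements follow.
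\end{proof}

\begin{lemma}\label{lem:Rj}
Let $3\le j\le n$ and $\M_j\ne0$.
\begin{itemize}
\item[(a)] An automorphism of $S$ which normalizes $Z_j$ normalizes $R_k$ for $3\le k\le j$.
\item[(b)] Let $P$ be a finite group with Sylow $p$-subgroup $S$, such that $R_j\unlhd P$ and $C_P(R_j)\le R_j$. Then $P/R_j$ acts faithfully on $R_j/Z_j$. Up to conjugation by an element centralizing $S/R_j$, the group $O^{p'}(P)$ acts there as $O^{p'}(P_0)$ does, for some parabolic subgroup $P_0$ of $G$ with $S\le P_0\le N_G(R_j)$. If $R_j\le U_i$, $R_k\le U_i$ and $3\le k\le6$, then $O^{p'}(N_P(U_i))$ normalizes $R_k$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the ring of additive endomorphisms $f$ of $R_j/Z_j$ having an adjoint $f^*$, that is, $[xf,y]=[x,yf^*]$ for all $x,y$. Then $[xf,R_j]\le[x,R_j]$. So $f$ leaves each $w\otimes\M_j$ invariant, and $\mathcal A=\End_F(\M_j)$ with the usual adjoint. Every automorphism of $R_j$ preserves $(\mathcal A,*)$. We have $S/R_j=S_1\times S_2$, where $S_1$ is the centralizer of $\mathcal A$, acting on $W_j$, and $S_2$ is the intersection with $\mathcal A$.

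The spaces $W_k\otimes\M_j$, $k\le j$, are the iterated commutators of $R_j/Z_j$ with $S_1$. The preimage of $W_k\otimes\M_j$ has derived group $W_k\cdot W_k$, whose centralizer is $R_k$. This gives (a).

In (b), the conjugates of $S_1$ generate a subgroup $P_1$ of $\SL_F(W_j)$. Those of $S_2$ generate a group $P_2$ of isometries of the sesquilinear form on $\M_j$.

Suppose $G$ is orthogonal, $p=2$ and $S_2\ne1$. Sum the images of the quadratic form over a transversal to $S_2$ in $P_2$. This gives a $P_2$-invariant quadratic form with the same polarization. Being $S_2$-invariant, it differs from the original form by $c(\cdot,e_{j+1})^2$ for some $c\in\GF_q$. So the two forms are conjugate under a transvection with centre $e_{j+1}$, which centralizes $S_2$ and fixes the flag.

In all cases, therefore, we may assume that $P_1$ and $P_2$ lie in the factors of the Levi complement. By Tits' Lemma \cite[Theorem 2.6.7]{GLS}, a subgroup of a group of Lie type which is generated by Sylow $p$-subgroups is $O^{p'}$ of a parabolic subgroup. This gives $P_0$. The last statement follows as in (a) if $k\le j$. If $k>j$, use that $R_k$ is the centralizer in $S$ of the preimage of $W_j\otimes W_k/W_j$.

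It remains to prove faithfulness. The kernel in $P$ is $R_jY$ with $Y$ a $p'$-group, and $Y$ centralizes $R_j'$. So $Y=1$ unless $G$ is symplectic and $p=2$. In that case $N=[R_j,Y]\le Z_j$ is normal in $S$ and contains no nonzero alternating tensor.

For $x\in N$ write $x(f,f)=f(w_x)^2$, where $f$ runs through the linear forms on $W_j$. The commutator of $x$ with the transvection $w\mapsto w+f(w)c$ is
\[c\cdot x(f)+f(w_x)^2\,c\otimes c.\]
Taking $c=e_1$ and $c=e_2$, we get $x(f)=0$ whenever $f$ vanishes on $\la e_1,e_2,w_x\ra$. So this space contains the support of $x$. Suppose $w_x\notin W_2$. Take $c=e_1$, and $f$ with $f(W_2)=0$ and $f(w_x)=1$. The commutator $x'\in N$ has $w_{x'}=e_1$, but its support contains $x(f)\notin W_2$. This is a contradiction, so $N\le Z_2$.

Hence $U_1=C_S(Z_2)$ commutes with $Y$ modulo $R_j$. So $Y$ normalizes $U_1$ and centralizes $U_1/Z_2$. As $Z_2\le\Phi(U_1)$, we get $Y=1$.
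\end{proof}

\begin{lemma}\label{lem:wc}
Let $A\le E\le S$ and $g\in\Aut(E)$.
\begin{itemize}
\item[(a)] If $[A,A^g]\ne1$, then $Z_{n-1}^g=Z_{n-1}$.
\item[(b)] If $[A,A^g]=1$ and $R\le E$, then $A^g=A$.
\item[(c)] If $A^g=A=R$ and $E/A$ contains the columns, then $Z_{n-1}^g=Z_{n-1}$.
\end{itemize}
In particular $R_3,\dots,R_6$ are characteristic in $S$.
\end{lemma}

\begin{proof}
(a) Each of $A^g$ and $A^{g^{-1}}$ acts quadratically on $A$, and one of them satisfies the inequality in Lemma \ref{lem:lin}(e). Equality then holds, so both do, and both act as the column. Thus $Z_{n-1}=[A,A^g]=[A^{g^{-1}},A]^g=Z_{n-1}^g$.

(b) Suppose $A^g\ne A$. The group $D=R^gR/R$ centralizes $A\cap A^g$. As $R^g\cap R\le C_R(A^g)$, we have $|D|\ge|R:C_R(A^g)|>1$. By Lemma \ref{lem:lin}(b), $\dim AA^g/A\ge n-O(1)$. So Lemma \ref{lem:iso} applies and gives $|A:C_A(D)|\le q^n\le|D|$. This contradicts Lemma \ref{lem:lin}(d).

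(c) By Lemma \ref{lem:lin}(d), $g$ permutes the columns. Their common centralizer in $A$ is $Z_{n-1}$.

The last statement now follows from Lemma \ref{lem:Rj}(a).
\end{proof}

\section{The essential subgroups of $S$ in large rank}\label{sec:rank}

We keep Notation \ref{not:cl} and assume Hypothesis \ref{hyp}. Our first aim is to show that $M$ normalizes some $Z_j$ with $j\ge3$ and $\M_j\ne0$. As $M=\la T,g\ra$, it is enough to find one element $g\in M\setminus M_0$ which does.

\begin{lemma}\label{lem:top}
If $A\not\le E$, then some $g\in M\setminus M_0$ centralizes $Z_3$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:L} with $Q=A$ and $V=A\cap E$. By Lemma \ref{lem:basic}(c), $V$ is not normal in $M$, so $D\ne1$. By Lemma \ref{lem:L}(b), $D$ acts faithfully on $A$. We regard it as a subgroup of $\U$ normalized by $E$, and write $A$ additively. We have
\[[V,D]\le Y\le C_A(D)\le V,\qquad V=Y+[b,D]\ \text{ for all } b\in B\setminus E.\]
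Every $E$-invariant subgroup of $A$ which is not in $V$ contains an element of $B\setminus E$.

A highest root subgroup of $A$ which is not in $E$ contains such an element $b$, and $\dim[b,S]=O(n)$. So $\dim D=O(n)$. By Lemma \ref{lem:L}(d), $\dim A/C_A(D)=O(n)$. Hence $W'=C_W(D)$ has bounded codimension $\rho$. We show
\begin{equation*} W'\cdot W\le V.\tag{1}\end{equation*}
Suppose not, and choose $b\in W'\cdot W$. The group $D_1=C_D(W/W')$ has bounded codimension in $D$, and $[b,D_1]\le C_A(D)$. So $C_A(D)$ has bounded codimension in $V$. Put $W''/W'=C_{W/W'}(D)$. By Lemma \ref{lem:lin}(b), $W'\cdot W''\not\le V$. So we may even choose $b\in W'\cdot W''$. Then $[b,D]\le C_A(D)$, and hence $V=C_A(D)$. As $W'\cdot W''\le Q_v$, Lemmas \ref{lem:L}(c) and \ref{lem:lin}(b) give
\begin{equation*} n\dim(W''/W')-O(1)\le\dim\,(W'\cdot W''+V)/V\le\dim D.\tag{2}\end{equation*}

Choose $w\in W''\setminus W'$ with $[w,E]\le W'$. If $G$ is linear, choose it in one component, say $W^1$. For $y\in W'$ and $d\in D$ we have $[y\cdot w,d]=y\cdot[w,d]$. So the $E$-invariant group $W'\cdot w+V$ is larger than $V$, and some $y\cdot w$ lies in $B\setminus E$. It follows that $d\mapsto[w,d]$ is injective. As $D$ is large, $y\cdot w\in V$ forces $y=0$ (in the linear case, $y\in W^1$). In particular $e_1\cdot w\in B\setminus E$.

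If $G$ is linear, (2) now gives $|(W')^2|\le|D|\le|(W')^1|<q^n$. So $D$ acts nontrivially on both components. Then $\dim W''/W'\ge2$, which contradicts (2). In the other cases we get
\[|W'|\le|D|=|e_1\cdot[w,D]|\le|e_1\cdot W'|.\]
Hence $e_1\cdot e_1\ne0$, so $G$ is symplectic and $p$ is odd. Moreover $[w,D]=W'$, and $W''=W'+\la w\ra$ by (2). The group $D_1\ne1$ centralizes $[W,D]$, as $D$ is abelian, but it fixes no vector of $W''\setminus W'$. So $[W,D]\le W'$. Thus $D$ is the column, $W'=W_{n-1}$, and we may take $w=e_n$. The $E$-modules $Q_v/V$, $V/Y$ and $D$ are all isomorphic to $W'$. In particular $|B:V|=|C_D(E)|$.

Let $d_0\in D$ map $e_n$ to $e_n+e_1$. Then $z=e_1\cdot e_1=[e_1\cdot e_n,d_0]$ lies in $Z(S)\setminus Y$. By Lemma \ref{lem:L}(b), the map $x\mapsto[z,x]Y$ is injective from $B^g/V^g$ to $C_D(E)$, so it is onto. Hence there is $x\in B^g\setminus E$ such that $z^x$ acts on $W$ as $d_0$. We have $T\le C_M(z)<M$, so $C_M(z)\le M_0$ and $C_T(z^x)\le T\cap M_0^x=E$. As $z^x\in Z(E)$, this gives $C_S(z^x)=E$.

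Let $u\in S$ be the root element with $e_2\mapsto e_2+e_1$. Then $[z^x,u]\in e_1\cdot W=[A,z^x]$. So $E$ contains an element $e\in uA$, and $e$ acts as a transvection on $V/Y\cong W'$. But $[e_2\cdot y,e]=e_1\cdot y$ for all $y\in\la e_3,\dots,e_{n-1}\ra$, and $e_1\cdot W'$ embeds in $V/Y$. This contradiction proves (1).

By (1), $W'\cdot[W,D,D]=0$, so $D\le\Hom_F(W/W',W')$. By Lemma \ref{lem:lin}(b), $\dim D=\dim V/Y\ge n\rho-O(1)$. So Lemma \ref{lem:lin}(c) applies and $Y\le C_A(D)=A(W')$. Therefore
\begin{align*}|D|=|V:Y|&\ge|A(W')+W'\cdot W:A(W')|\,|A(W'):Y|\\&\ge|\Hom_F(W/W',W')|\,|A(W'):Y|.\end{align*}
So $Y=A(W')$ and $D=\Hom_F(W/W',W')$. As $D\le\U$, the space $W'$ is $S$-invariant. It has bounded codimension, so it contains $W_3$. Hence $Z_3\le Y$, and $g\in L$ centralizes $Z_3$.
\end{proof}

\begin{lemma}\label{lem:Zj}
$M$ normalizes $Z_j$ for some $j\ge3$ with $\M_j\ne0$.
\end{lemma}

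\begin{proof}
Assume false. By Lemma \ref{lem:top}, $A\le E$. By Lemma \ref{lem:wc}(a), $A^x\le R$ for all $x\in M\setminus M_0$. We first show
\begin{equation*}\text{$M$ normalizes $A^+$, where $A^+=A=R$ or $A^+$ is as in Lemma \ref{lem:iso}.}\tag{1}\end{equation*}
This is clear if $R=A$. Let $R>A$. Then no element of $M\setminus M_0$ normalizes $A$, so $R\not\le E$ by Lemma \ref{lem:wc}(b). Apply Lemma \ref{lem:L} with $Q=R$ and $V=A$. Then $Q_v=R$, so $|R:R\cap E|\le|D|=|AA^g:A|$.

Suppose $\dim D\le c_0$. Then $C_S(A\cap A^g)=R$ by Lemma \ref{lem:lin}(b). So $C_E(A^g)\le R\cap E=C_E(A)$, and the two groups have the same order. Thus $A^g$ centralizes a subgroup of bounded codimension in $R$, against Lemma \ref{lem:iso}.

So $A^+=C_S(AA^g)$ is as in Lemma \ref{lem:iso}. As $g$ normalizes $AA^g$, the group $A^+\cap E$ is normal in $\la T,g\ra=M$. By Lemma \ref{lem:basic}(c), $A^+\le E$. This proves (1).

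We now work in $G_{A^+}/A^+\le\Aut(A^+)$, and use bars for images. If $R>A$, put $C=\bar R$. If $R=A$, let $C$ be a column which is not in $\bar E$; there is one by Lemma \ref{lem:wc}(c). In both cases $C\not\le\bar E$. The group $Z=C_{A^+}(C)$ contains $Z_3$ and has codimension at most $2n$ in $A^+$. We need two of its properties.
\begin{itemize}
\item[(2)] Let $X\le A^+$ be $C$-invariant. If $\dim X=O(n)$, then $\dim X/(X\cap Z)$ is bounded. If $\dim X$ is bounded, then $X\le Z$.
\item[(3)] If $D\le\bar S$, $\dim D\ge n/(p+2)$ and $|C_{A^+}(D)|\ge|Z|$, then equality holds and $Z_3\le C_{A^+}(D)$.
\end{itemize}

For (2), suppose first that $R=A$ and $G$ is not linear. An element of $X$ involving $e_n\otimes\bar e_n$ would give $W_{n-1}\cdot W_{n-1}\le X$, which is too large. So in all cases the elements of $X$ have the form $e_n\cdot y$ or $y\otimes u$ modulo $Z$. Then $[X,C]$ contains $W_{n-1}\cdot y$ for each such $y$, and (2) follows.

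If $R=A$, then (3) is Lemma \ref{lem:lin}(d). Let $R>A$, so that $Z=A$ has index $q^n$ in $A^+$. For $1\ne x\in C$ the group $C_{A^+}(x)/A$ has bounded dimension. So if $D\cap C\ne1$, then $D$ centralizes $A$ by Lemma \ref{lem:lin}(b), and $C_{A^+}(D)=A$. If $D\cap C=1$, then $D$ embeds in $\U$, and $C_A(D)=A(W')\ge Z_3$ by Lemma \ref{lem:lin}(d). This group has index $q^n$ in $A$ if $G$ is linear. If $G$ is orthogonal the index is $q^{n-1}$, but $D$ acts nontrivially on $A^+/A$. This proves (3).

Apply Lemma \ref{lem:L} modulo $A^+$, with $Q=C$ and $V=C\cap\bar E$. This gives a new element $g$. Put $H=\la C,C^g\ra$. Then $H$ contains $L$ and centralizes $Z\cap Z^g$.

If $V^g\ne V$, then $|C|\le|V|^{p+1}$ by Lemma \ref{lem:L}(d). Applying (3) to $V^g$ gives $Z_3\le Z^g$. So $g\in L$ centralizes $Z_3$, contrary to our assumption. Hence $V=V^g\le Z(H)$.

The group $\bar E$ normalizes $H$, and $L$ normalizes $N_{O_p(H)}(\bar E)$. By Lemma \ref{lem:basic}(b), $O_p(H)\le\bar E$. So $[O_p(H),C]\le C\cap\bar E=V$, and likewise for $C^g$. Thus
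\begin{equation*} O^p(H)\text{ centralizes }O_p(H).\tag{4}\end{equation*}
Put $N=O^p(F^*(H))$ and $X=[A^+,N]$. By Lemma \ref{lem:H1}, $\dim X\le8n$. By (2) for $C$ and $C^g$, the group $X\cap Z\cap Z^g$ has bounded codimension in $X$. As $X=[X,N]$, Lemma \ref{lem:H1} now shows that $\dim X$ is bounded. By (2) again, $X\le Z\cap Z^g$. So $X=[X,N]=1$ and $N=1$.

Hence $F^*(H)=O_p(H)$, and $H$ is a $p$-group by (4). But $L\le H$ is not a $p$-group. This proves the lemma.
\end{proof}

\begin{proposition}\label{prop:rank}
Every essential subgroup is one of the $U_i$. Every nonempty $J\subseteq J_0$ with $|J|\le3$ is good.
\end{proposition}

\begin{proof}
Take $j$ as in Lemma \ref{lem:Zj}. Then $M$ normalizes $C_E(Z_j)=R_j\cap E$, so $R_j\le E$ by Lemma \ref{lem:basic}(c). Hence $M\le P=G_{R_j}$. The group $N_P(E)$ has Sylow subgroup $T$, and $O_p(N_P(E))\le O_p(M)=E$. By Lemma \ref{lem:Rj}(b) and the Borel--Tits Theorem, $T=S$ and $E$ is the radical of a parabolic subgroup. As $N_P(E)/E$ has a strongly $p$-embedded subgroup, $E=U_i$ for some $i$. By Lemmas \ref{lem:Rj}(b) and \ref{lem:wc}, $M$ normalizes every $R_k\le U_i$ with $3\le k\le6$.

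No essential subgroup properly contains another, so $N_{G_E}(S)/E$ is strongly $p$-embedded in $G_E/E$. For $k$ as above, $N_{G_E}(R_k)$ contains $N_{G_E}(S)$. If it were a proper subgroup of $G_E$, we could take it as $M_0$, and then $M\le M_0$. So $G_{U_i}$ normalizes $R_k$.

Given $J$, there is $k\in\{3,\dots,6\}$ with $R_k\le U_i$ for all $i\in J$. Lemma \ref{lem:Rj}(b), applied to $G_{R_k}$, shows that $J$ is good.
\end{proof}

\section{The essential subgroups of $S$ over large fields}\label{sec:field}

\begin{notation}\label{not:field}\rm
In this section the type of $G$ is fixed. We consider an arbitrary sequence of fusion systems $\F$ with $a\to\infty$, and suppress the index. The symbol $O(\cdot)$ refers to this sequence, and we pass to subsequences freely. As the sequence is arbitrary, our final conclusions hold for all large $q$.

A positive integer is {\it sparse} if the sum of its $p$-adic digits is at most $(\log a)^{O(1)}$. Integers of size $a^{O(1)}$ are sparse, and so are sums and products of boundedly many sparse integers. All the groups $G_Q$ have order $p^{O(a^2)}$.

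By Proposition \ref{prop:aut} and the Schur--Zassenhaus Theorem, we may apply an automorphism of $S$ so that $\Aut_\F(S)\le\Inn(S)\Gamma$, with a complement to $\Inn(S)$ inside $\Gamma$. Then $G_S$ permutes the $U_J$. After conjugation in $S$, any $p'$-element of $\Aut_\F(S)$ has a diagonal $m$-th power, where $m=O(a)$.
\end{notation}

\begin{lemma}\label{lem:size}
Let $|X|=p^{O(a^2)}$ and $O_p(X)=1$. Let $K$ be a perfect subgroup of $X$ with just one nonabelian composition factor. Suppose this factor is of Lie rank one in characteristic $p$, over a field of order at least $q/O(1)$. Then $K$ lies in the product of those components of $X$ which are of Lie type in characteristic $p$.
\end{lemma}

\begin{proof}
By the theorems of Landazuri--Seitz and Feit--Tits \cite[Section 5.3]{KL}, a nontrivial projective representation of $K$ in characteristic other than $p$ has degree at least $q^c$, for some constant $c>0$. So $K$ centralizes $F(X)$ and normalizes each component. By the Schreier property, $K\le E(X)$. A component which is not of Lie type in characteristic $p$ has a nontrivial projective representation of degree $O(a^2)$ in some other characteristic. So $K$ projects trivially to it.
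\end{proof}

\begin{lemma}\label{lem:K}
Let $E$ be essential. Then $K=O^{p'}(G_E/E)$ is a central quotient of $\SL_2(r)$, $\SU_3(r)$, $\Sz(r)$ or ${}^2G_2(r)$, where $r$ is a power of $p$ and $r\ge q/O(1)$.
\end{lemma}

\begin{proof}
Take $M$ as in Hypothesis \ref{hyp}, and a central series of $S$ consisting of pattern subgroups. Let $N$ be its largest term in $C_E(O^p(M))$, and $N_1$ the next term. An element of $N_1\setminus E$ would centralize $E/N$. By Lemma \ref{lem:basic}(a), $O^p(M)$ would then centralize $E$. So $N_1\le E$, and $O^p(M)$ acts nontrivially on $Z(E/N)$. By Lemma \ref{lem:basic}(a) again, $E=C_S(Z(E/N))$.

Let $\alpha$ be maximal with $X_\alpha\not\le E$. Then $X_\alpha E/E\le Z(T/E)$. The centralizer in $X_\alpha$ of an element of $S/N$ is defined by polynomials of bounded degree. Hence $|X_\alpha E/E|\ge q/O(1)$, and $T/E$ has $p$-rank at least three. By the classification of groups with a strongly $p$-embedded subgroup \cite[Theorem 7.6.1]{GLS}, $K/O_{p'}(K)$ is one of the stated simple groups. Lemma \ref{lem:size} shows that $K$ is quasisimple.
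\end{proof}

\begin{notation}\label{not:sign}\rm
Let $E$ and $K$ be as in Lemma \ref{lem:K}, and put $T=N_S(E)$ and $P=T/E$. Let $t_0\in N_{G_E}(T)$ be a $p'$-element which generates a Cartan subgroup of $K$. Put $h=t_0^{r+1}$ if $K$ is unitary, and $h=t_0$ otherwise. If $K$ is linear or unitary, let $K_1$ be the image of $\SL_2(r)$ in $K$ which contains $Z(P)$ and $h$.

Let $\lambda$ be the generator of $\GF_r^*$ which parametrizes $h$. It is an eigenvalue of $h$ on the highest weight space of the natural module for $K_1$, or on $P/\Phi(P)$ in the Suzuki and Ree cases. Call $\zeta\in\overline{\GF}_p$ {\it positive} if $\zeta=\lambda^w$ with $w$ sparse, and {\it negative} if $\zeta^{-1}$ is positive. We write $\zeta>0$ and $\zeta<0$, we write $\zeta=0$ for the trivial eigenvalue, and we use $\ge$ and $\le$ accordingly.

A nonzero multiple of $r-1$ has digit sum at least $\log_pr$, so these three cases exclude each other. They are invariant under Galois conjugation. An eigenvalue may belong to none of them. All eigenvalues of $h$ on sections of $P$ are positive.
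\end{notation}

\begin{lemma}\label{lem:wt}
Let $w$ be sparse and $\tau=h^{2w}$. Let $W$ be a module over $\GF_p$ of dimension $O(a^2)$.
\begin{itemize}
\item[(a)] Let $W$ be a $K$-module or a $K_1$-module, and let $1\ne P_1\le Z(P)$ be $h^w$-invariant. The eigenvalues of $\tau$ are $\ge0$ on $C_W(P_1)$ and $\le0$ on $W/[W,P_1]$.
\item[(b)] Let $W$ be a $K_1$-module. A vector fixed by $Z(P)$ and $\tau$ is fixed by $K_1$. The positive and the negative eigenvalues of $\tau$ are equal in number, and they occur unless $W$ is trivial.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By duality it is enough to consider $C_W(P_1)$, and we may take $P_1$ minimal. Put $\GF_{r_0}=\GF_p(\lambda^{2w})$. The degree of $\GF_r$ over this field is at most the digit sum of $2w$. The group $P_1$ is the centre of a Sylow subgroup of a subgroup $K_0$ of type $\SL_2(r_0)$, $\Sz(r_0)$ or ${}^2G_2(r_0)$, and $\tau$ lies in a Cartan subgroup of $K_0$.

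We may assume that $W$ is an irreducible $\overline{\GF}_pK_0$-module. By Steinberg's tensor product theorem it has only $O(\log a)$ nontrivial twisted factors. For $\SL_2(r_0)$, the space $C_W(P_1)$ is the highest weight space. The highest weight is zero or sparse, so we are done.

In the other two cases $P_1=\{x_\gamma(u)x_\delta(u^\theta)\mid u\in\GF_{r_0}\}$, where $\theta^2=p$ on $\GF_{r_0}$. Here $\gamma$ and $\delta$ are the highest short and the highest long root of the algebraic group. The twists are the powers of $\theta$, in cyclic order. Group the nontrivial factors into clusters, separated by at least $c$ trivial factors, where $c$ is a large constant. Each cluster is a twist of a rational module $W_0$ whose weights have size $a^{O(1)}$.

The matrix entries of $P_1$ on the clusters are combinations of twisted monomials $u^iu^{\theta j}$. The exponents $i$ and $\theta j$, and those from different clusters, occupy disjoint blocks of $p$-adic digits. So the products of these monomials are linearly independent functions on $\GF_{r_0}$. Hence $C_W(P_1)$ is the tensor product of the fixed spaces of the algebraic group $X_\gamma X_\delta$ on the $W_0$.

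A weight of such a fixed space has nonnegative inner product with $\gamma$ and $\delta$. These are multiples of the fundamental weights, so the weight is a nonnegative combination of simple roots. The simple roots take the values $\lambda^{2w}$ and $\lambda^{2w\theta}$ on $\tau$, and (a) follows.

(b) As in (a), $\tau$ is positive on the highest weight space of each nontrivial composition factor. Also $\tau$ is conjugate to its inverse. This gives the last statement. A vector fixed by $Z(P)\la\tau\ra$ generates a sum of quotients of principal series modules. By what we have just seen, each of these quotients has only trivial irreducible quotients. Only the permutation module on the projective line has a trivial quotient, and it is the direct sum of the trivial module and the Steinberg module. So the vector is fixed by $K_1$.
\end{proof}

Suppose that $h^w$ acts on $T$ as the restriction of a diagonal automorphism of $S$. Then $\tau$ acts on each $V_\gamma$, with Galois conjugate eigenvalues. We denote any one of them by $\chi(\gamma)$ and write these values additively. If $\gamma+\delta$ is a root, then $\chi(\gamma+\delta)=\chi(\gamma)+\chi(\delta)$ for suitable conjugates.

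\begin{lemma}\label{lem:pattern}
Let $w$ be sparse, and suppose that $h^w$ acts on $T$ as a diagonal automorphism of $S$. Then $E$ is a pattern subgroup which contains every $X_\gamma$ with $\chi(\gamma)\le0$. In particular $C_S(\tau)\le E$.
\end{lemma}

\begin{proof}
Let $\alpha$ be maximal with $X_\alpha\not\le E$, and let $N$ be the product of the $X_\gamma$ with $\gamma>\alpha$. Then $N\unlhd S$, $N\le E$, and $X_\alpha$ centralizes $E/N$. Apply Lemma \ref{lem:wt}(a) to $E/\Phi(E)$ and $P_1=X_\alpha E/E$. It shows that the eigenvalues of $\tau$ on the Frattini quotient of $E/N$ are $\le0$. As $S$ has bounded class, the same holds on all sections of $E/N$.

Let $S_0$ be the product of $N$ and the $X_\gamma$ with $\chi(\gamma)\le0$. This is a subgroup. All eigenvalues on $\la E,S_0\ra/N$ are $\le0$, so $E\le S_0$. The eigenvalues on $N_{S_0}(E)/E\le P$ are both $\le0$ and positive. Hence $E=S_0$.
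\end{proof}

\begin{proposition}\label{prop:torus}
Suppose that $t=t_0^m$, with $m=a^{O(1)}$, acts on $T$ as a diagonal automorphism of $S$. Then $E=U_i$ for some $i$, and $K$ is linear or unitary. For $\tau=h^{2m}$ and $\gamma\in\Sigma(U_i)$, we have $\chi(\gamma)>0$ exactly if $(\gamma,\alpha_i)>0$, and $\chi(\gamma)<0$ exactly if $(\gamma,\alpha_i)<0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:pattern}, $E$ and hence $T$ are pattern subgroups. The element $t$ acts irreducibly on $Z(P)$ and on $P/\Phi(P)$. So $Z(P)=V_\alpha$ for a single root $\alpha$. Either $P=V_\alpha$, or $\Sigma$ is of type $BC_n$ and $P=X_{\alpha/2}$. In particular $K$ is linear or unitary. Every maximal root outside $\Sigma(E)$ belongs to $Z(P)$, so
\begin{equation*}\text{all roots in }\Sigma^+\setminus\Sigma(E)\text{ are }\le\alpha.\tag{1}\end{equation*}
If $G$ is degenerate, we pass to the dual root system if necessary and assume that $\alpha$ is long. We shall use (1) only when $\alpha$ is not long.

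The {\it string} of $\gamma\in\Sigma(E)$ is the set of roots $\gamma_0<\dots<\gamma_k$ of $E$ in $\gamma+\mathbb Z\alpha$. We claim:
\begin{itemize}
\item[(2)] If $k=0$, then $\chi(\gamma)=0$. If $k>0$, then $\chi(\gamma_0)<0<\chi(\gamma_k)$ and $|V_{\gamma_0}|=|V_{\gamma_k}|$. If $k=2$, then $\chi(\gamma_1)$ is neither positive nor negative.
\end{itemize}
Let $W$ be a factor of the lower exponent-$p$ central series of $E$. It is a $K$-module and a direct sum of some $V_\gamma$. By the commutator formula, $W$ is a direct sum of $Z(P)\la\tau\ra$-modules, each made up of consecutive members of one string. If $G$ is degenerate, a summand may also contain the root $2\gamma_0+\alpha$. By Lemma \ref{lem:wt}(b) applied to $\End(W)$, the projections onto the summands commute with $K_1$. So the summands are $K_1$-modules.

By Lemma \ref{lem:wt}(a), the first root of a summand is $\le0$ and the last is $\ge0$. As $\chi(\alpha)>0$, no string is split between two factors. Now (2) follows from Lemma \ref{lem:wt}(b). In the degenerate case, note that $\chi(\gamma_0)\le0\le\chi(2\gamma_0+\alpha)$ already forces $\chi(\gamma_1)>0$. Counting positive and negative eigenvalues then gives $\chi(2\gamma_0+\alpha)=0$.
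\begin{itemize}
\item[(3)] If $\alpha$ is not long, $\eta\in\Sigma^+$ and $\eta+\alpha\in\Sigma$, then $\eta\in\Sigma(E)$.
\end{itemize}
By (1), $\eta+\alpha\in\Sigma(E)$. If $\eta\notin\Sigma(E)$, then $\eta+\alpha$ starts its string. So $\chi(\eta)<0$, against Lemma \ref{lem:pattern}. In particular $2\alpha$ is not a root.
\begin{itemize}
\item[(4)] If $\beta$ is maximal in $\Sigma^+\setminus\Sigma(T)$, then $\alpha-\beta\in\Sigma(E)$.
\end{itemize}
Two roots of $E$ cannot have sum $\alpha$, since both would start their strings and give $\chi(\alpha)\le0$. As $X_\beta$ does not normalize $E$, there are $\gamma\in\Sigma(E)$ and $i,j\ge1$ with $i\beta+j\gamma\in\Sigma(P)$. By maximality $\beta+\gamma\in\Sigma(T)$. If $\beta+\gamma\in\Sigma(E)$, then $(i,j)=(2,1)$, and we replace $\gamma$ by $\beta+\gamma$. So we may assume $\beta+\gamma\in\Sigma(P)$, and we are done unless $\beta+\gamma=\alpha/2$.

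In that case use the usual coordinates, with $\alpha=2\epsilon_i$ and $\{\beta,\gamma\}=\{\epsilon_i-\epsilon_l,\epsilon_l\}$. The root $\epsilon_i+\epsilon_l$ lies above $\beta$, so it is in $\Sigma(E)$. Hence $\epsilon_i-\epsilon_l$ is not in $\Sigma(E)$ and equals $\beta$. This proves (4).
\begin{itemize}
\item[(5)] There is no $\gamma\in\Sigma^+$ with $(\gamma,\alpha)=0$ and $\alpha-\gamma\in\Sigma^+$.
\end{itemize}
Suppose there is. Then $\alpha$ and $\gamma$ are short. By (3), $(\gamma,\gamma+\alpha)$ is a string. So $\chi(\gamma)<0$ and $|V_\gamma|=|V_{\gamma+\alpha}|$. Hence $G$ is $B_n(q)$, $C_n(q)$ or $F_4(q)$ with $p$ odd, and $\chi$ is a homomorphism on the root lattice.

In types $B_n$ and $F_4$, choose a short positive root $\eta$ orthogonal to $\alpha$ and $\gamma$. Then $\eta+\gamma$ is long and orthogonal to $\alpha$. If $\alpha-\eta$ is a positive root, then $\chi(\eta)<0$ as well. So $\eta+\gamma$ is a negative root of $E$ forming a string by itself, against (2). If $\eta-\alpha$ is a positive root, then $\eta$ is the middle of its string by (3). Also $\eta+\gamma>\alpha$, so $\chi(\eta+\gamma)=0$ by (1) and (2). This gives $\chi(\eta)>0$, against (2).

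In type $C_n$ we have $\alpha=\epsilon_i+\epsilon_j$ and $\gamma=\epsilon_i-\epsilon_j$, with $i<j$. On a string of two roots, $Z(P)$ and $\tau$ act $\GF_q$-linearly. So $K_1$ does too, by Lemma \ref{lem:wt}(b). Thus $\tau$ has determinant one, that is, $\chi(\gamma_0)+\chi(\gamma_1)=0$.

Suppose there is $l<j$ with $l\ne i$. The string $(\epsilon_l-\epsilon_j,\epsilon_l+\epsilon_i)$ gives $\chi(2\epsilon_l)=-\chi(\gamma)>0$. But $2\epsilon_l\not\le\alpha$, so $\chi(2\epsilon_l)=0$ by (1) and (2). Hence $\alpha=\epsilon_1+\epsilon_2$.

By (4), one of $\epsilon_1+\epsilon_3$ and $\epsilon_2-\epsilon_3$ lies in $\Sigma(E)$, and $\chi$ vanishes on it by (2). In the first case $\chi(2\epsilon_3)=-\chi(2\epsilon_1)<0$. In the second $\chi(\epsilon_1-\epsilon_3)=\chi(\gamma)<0$. Neither $2\epsilon_3$ nor $\epsilon_1-\epsilon_3$ can be added to $\alpha$, so this contradicts Lemma \ref{lem:pattern} and (2). This proves (5).

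By (2), (3) and (5), a root of $E$ orthogonal to $\alpha$ is neither positive nor negative. As $K_1$ acts nontrivially on $E/\Phi(E)$, there is $\delta\in\Sigma(E)$ with $\chi(\delta)<0$. Then $k=-\la\delta,\alpha^\vee\ra$ is $1$ or $2$, and $\chi(\delta+k\alpha)>0$.

Suppose $T\ne S$. Take $\beta$ as in (4) and put $\gamma=\alpha-\beta$. By (5), $\la\beta,\alpha^\vee\ra=\la\gamma,\alpha^\vee\ra=1$. So $\gamma$ forms a string by itself, and $\chi(\gamma)=0$.

One of $\delta+k\beta$ and $\delta+k\gamma$ is a root. For $k=1$ this follows from $(\delta,\beta+\gamma)<0$. For $k=2$, the root $\delta$ is long and $\alpha,\beta,\gamma$ are short, so $\la\delta,\beta^\vee\ra$ or $\la\delta,\gamma^\vee\ra$ equals $-2$. The root obtained is orthogonal to $\alpha$.

If it is $\delta+k\gamma$, then $\chi$ is negative on it, so it lies in $\Sigma(E)$. If it is $\delta+k\beta$, then $\chi$ is positive on it. It lies above $\beta$ and is not in $\Sigma(P)$, so again it lies in $\Sigma(E)$. Both cases are impossible.

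So $T=S$. Since $S$ is generated by its simple root subgroups, $P=X_{\alpha_i}$ and $E=U_i$ for some $i$. The statement on signs is (2).
\end{proof}

\begin{proposition}\label{prop:good}
Every nonempty $J\subseteq J_0$ with $J\ne I$ is good. Moreover $O^{p'}(G_{U_J})=\la K_i\mid i\in J\ra$.
\end{proposition}

\begin{proof}
For $i\in J_0$, Proposition \ref{prop:torus} applies to $E=U_i$ by Notation \ref{not:field}. Let $\tau_i$ be the resulting element $\tau$. We first show
\begin{equation*} K_i\text{ normalizes }U_J\text{ for }i\in J.\tag{1}\end{equation*}
We have $U_i=U_J\rtimes E_1$, where $E_1$ is the intersection of $U_i$ with the Levi complement. The retraction $\pi:U_i\to E_1$ commutes with $X_{\alpha_i}$ and $\tau_i$. Let $N_1=U_i\ge N_2\ge\cdots$ be the lower exponent-$p$ central series of $U_i$. Suppose inductively that $K_i$ normalizes $N=U_JN_k$.

Then $\pi$ induces an idempotent endomorphism of the $K$-module $N/[N,U_i]N^p$, whose kernel is the image of $U_JN_{k+1}$. By Lemma \ref{lem:wt}(b) this endomorphism commutes with $K_1$, and hence with $K=\la K_1,P\ra$. So $K_i$ normalizes $U_JN_{k+1}$, and (1) follows.

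Put $N=O_p(G_{U_J})$. The subgroup $O^p(K_i)$ satisfies the assumptions of Lemma \ref{lem:size} modulo $N$, and it contains $X_{\alpha_i}=[X_{\alpha_i},\tau_i]$. These root subgroups generate $S$ modulo $U_J$. So $O^{p'}(G_{U_J}/N)$ is a central product of groups of Lie type in characteristic $p$, and each $K_i$ belongs to a minimal parabolic subgroup of it.

There are no further minimal parabolic subgroups. Otherwise the $K_i$ would lie in a proper parabolic subgroup. Its radical would contain a simple root subgroup and yet lie in $\bigcap_{i\in J}U_i=\Phi(S)U_J$.

It remains to show that $N=U_J$. Let first $J=\{i,j\}$. The roots of $(U_i\cap U_j)/U_J$ have nonnegative inner product with both $\alpha_i$ and $\alpha_j$, and positive inner product with one of them. By Proposition \ref{prop:torus}, $\tau_i$ and $\tau_j$ have no negative eigenvalue on $N/U_J$. By Lemma \ref{lem:wt}(b) they then have no positive one. So $N=U_J$.

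In a group of Lie rank two, the Sylow subgroup has order $(q_iq_j)^{m_{ij}/2}$, where $q_i=|S:U_i|$ and $m_{ij}$ is the Coxeter label. So for general $J$, our group has the same Coxeter diagram and the same parameters $q_i$ as the Levi complement in $G$. Hence $|S:N|=|S:U_J|$.
\end{proof}

\section{The fusion system $\F$}\label{sec:F}

In this section we are in the situation of Section \ref{sec:rank} or of Section \ref{sec:field}. In both, $G_S$ permutes the $U_i$ with $i\in J_0$. Also every nonempty $J\subseteq J_0$ with $|J|\le3$ and $J\ne I$ is good. Let $\F_0$ be the fusion system generated by $G_S$ and the $K_i$, $i\in J_0$.

\begin{proposition}\label{prop:amalgam}
$\F_0=\F_S(H)$ for a finite group $H$ with Sylow $p$-subgroup $S$. If $J_0\ne I$, then $O_p(H)\ne1$. If $J_0=I$, we can choose $H$ with $G\le H\le\Aut(G)$, up to an isomorphism of Sylow subgroups.
\end{proposition}

\begin{proof}
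We may assume $J_0\ne\emptyset$. Put $B=\la N_{K_i}(S)\mid i\in J_0\ra\unlhd G_S$. As pairs are good, $B$ normalizes each $K_i$. For good $J$, the group $P_J=\la K_i\mid i\in J\ra B\le G_{U_J}$ has a $BN$-pair with Borel subgroup $B$. As at the end of Section \ref{sec:field}, its Coxeter diagram and its parameters $q_i=|S:U_i|$ are those of $G$ on $J$.

Let $\mathcal W$ be the Weyl group of type $J_0$, with generators $s_i$ and longest element $w_0$. Put $C_i=P_{\{i\}}\setminus B$. To a reduced word $w=s_{i_1}\cdots s_{i_k}$ attach the $(B,B)$-biset
\[C_{i_1}\times_B\cdots\times_BC_{i_k}.\]
Multiplication in $P_{\{i,j\}}$ gives an isomorphism of bisets for each braid move. We show:
\begin{itemize}
\item[(1)] A closed sequence of braid moves induces the identity.
\end{itemize}
By a theorem of Tits \cite[Theorem 2.17]{Ro}, such a sequence decomposes into inessential ones, which clearly act trivially, and ones taking place in a set $J$ of three generators. If $J$ is good, multiplication embeds the bisets in $P_J$, and we are done.

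This leaves the case where $J_0=I$ has three elements and $w=w_0$. We are then in the situation of Section \ref{sec:field}. Let $B_0$ be a complement to $S$ in $B$. The diagram is a path with at least one simple edge. Let $G^\sharp$ be the simply connected group of Lie rank three whose rank two Levi subgroups have the types of the groups $O^{p'}(P_{\{i,j\}}/U_{\{i,j\}})$.

Diagonal and field automorphisms of $\SL_2$ extend to $\SL_3$. So we can map these Levi subgroups onto the latter groups in such a way that Cartan subgroups go into $B_0$ and the induced maps onto each $K_i/U_i$ agree. This gives an epimorphism from the Cartan subgroup of $G^\sharp$ onto $B_0$, compatible with the actions on each $S/U_i$.

Let $y\in B_0$ be the image of $2\rho^\vee(\lambda)$. Here $2\rho^\vee$ is the sum of the positive coroots, and $\lambda$ now generates $\GF_q^*$. The eigenvalues of $y$ on $S/\Phi(S)$ are conjugates of $\lambda^2$. So all its eigenvalues on $S$ are positive in the sense of Notation \ref{not:sign}, and $C_S(B_0)=1$. Hence, for $|J|\le2$, $N_{P_J}(B_0)$ maps isomorphically onto the normalizer of $B_0$ in $P_J/U_J$.

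The standard Weyl group representatives of $G^\sharp$ therefore lift to elements $n_i\in N_{P_{\{i\}}}(B_0)$. These satisfy the braid relations and act on $B_0$ as the simple reflections. So our sequence of moves fixes the point $x=(n_{i_1},\dots,n_{i_k})$.

Conjugation by $n_{i_1},\dots,n_{i_k}$ in turn embeds the stabilizer of $xB$ in $S$ back into $S$, and carries $y$ to $y^{-1}$. The eigenvalues of $y$ on this stabilizer are thus both positive and negative, so the stabilizer is trivial. The biset consists of $q_{i_1}\cdots q_{i_k}=|S|$ cosets of $B$, so it is transitive. An automorphism of it fixing $x$ is the identity. This proves (1).

By (1) we have well defined bisets $C_w$ for $w\in\mathcal W$, with $C_1=B$. Let $\Omega$ be their disjoint union. For $|J|\le2$ we have $\Omega=\bigsqcup P_J\times_BC_w$, where $w$ runs through the shortest representatives of the cosets $\mathcal W_Jw$. So the groups $P_J$ act compatibly on $\Omega$, and hence so does the universal completion $\hat G$ of their amalgam.

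Multiplication gives a $\hat G$-equivariant map $\Omega\to\hat G$, and $g\mapsto g\cdot1$ is its inverse. Thus $\hat G=\bigsqcup C_w$ is finite, and $|\hat G:B|\equiv1\pmod p$. The product $C_iC_w$ is $C_{s_iw}$ if $s_iw$ is longer than $w$, and $C_w\cup C_{s_iw}$ otherwise. So $\Delta=\hat G/B$ is a thick building of type $\mathcal W$.

A subgroup fixing two chambers fixes the minimal galleries between them. Hence $\F_S(\hat G)$ is generated by the $P_{\{i\}}$. The group $G_S$ acts on the amalgam, extending the conjugation action of $B$. Put
\[H=(\hat G\rtimes G_S)/\{(b,b^{-1})\mid b\in B\}.\]
Then $S$ is a Sylow $p$-subgroup of $H$, and $\F_S(H)=\F_0$.

Let $J_0\ne I$. There are $|S:U_{J_0}|<|S|$ chambers opposite to the chamber $B$, so some $1\ne s\in S$ fixes one of them. Then $s$ fixes a second chamber in each panel of $B$. So $s$ lies in every $U_i$, $i\in J_0$, and fixes all chambers adjacent to $B$. By \cite[Theorem 4.1.1]{Ti1}, $s$ acts trivially on $\Delta$. The kernel of $\hat G$ on $\Delta$ lies in $B$, so $O_p(H)\ne1$.

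Let $J_0=I$. By \cite[Theorem 11.4]{Ti1}, $\Delta$ is the building of a simple group $G^*$ of Lie type. It has the same Coxeter diagram and parameters as $G$, so $|G^*|_p=|S|$. By Seitz' theorem on flag-transitive groups \cite{Se}, the image of $H$ in $\Aut(G^*)$ contains $G^*$; its only exception in rank at least three, $\PSL_4(2)$, does not occur here. So the kernel is a $p'$-group, which we factor out, and $S$ is a Sylow subgroup of $G^*$.

The diagram and the parameters determine $G^*$, except that they do not separate $B_n(q)$ from $C_n(q)$ for odd $q$. These two groups have different $p$-ranks \cite[Table 3.3.1]{GLS}. Hence $G^*\cong G$.
\end{proof}

\begin{proposition}\label{prop:field}
In the situation of Section \ref{sec:field}, every essential subgroup is one of the $U_i$.
\end{proposition}

\begin{proof}
Let $E$ be a counterexample of largest order, and use Notation \ref{not:sign}. If $J_0=I$, let $G_0$ be the group $H$ of Proposition \ref{prop:amalgam}. Otherwise put $G_0=G_{U_{J_0}}$. In both cases $\F_0\subseteq\F_S(G_0)\subseteq\F$. By Propositions \ref{prop:torus}, \ref{prop:good} and \ref{prop:amalgam}, $L=O^{p'}(G_0/O_p(G_0))$ is a central product of boundedly many groups of Lie type in characteristic $p$, none of Suzuki or Ree type.

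By the Alperin--Goldschmidt Theorem and the choice of $E$, the automorphism of $T$ induced by $t_0$ is induced by a $p'$-element of $G_0$. Let $t$ be its $m$-th power, where $m=a^{O(1)}$ is chosen so that $t$ induces an inner automorphism on $L$.

Let $Q$ be a maximal $t$-invariant $p$-subgroup of $G_0$ containing $T$. Then $Q=O_p(N_{G_0}(Q))$. By the Borel--Tits Theorem, $N_{G_0}(Q)$ contains a Sylow $p$-subgroup of $G_0$, and $O^{p'}(N_{G_0}(Q)/Q)$ is a central product of groups $C$ of Lie type.

On each $C$, the element $t$ induces an inner-diagonal automorphism which normalizes no nontrivial $p$-subgroup. So this automorphism lies in an anisotropic maximal torus of the adjoint group. The Frobenius map acts on the characters of the torus as $q'\phi$, where $q'$ is a power of $p$ and $\phi$ has bounded order $e$ and no fixed vectors. Then $1+\phi+\dots+\phi^{e-1}=0$. So the rational points of the torus have exponent dividing $1+q'+\dots+q'^{\,e-1}$.

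Let $s$ be the product of these numbers over all $C$. Then $s$ is sparse, and $t^s$ centralizes every $C$. After conjugating in $G_0$, we may therefore assume that $Q\le S\le N_{G_0}(Q)$, that $t^s$ normalizes $S$, and that $S=QC_S(t^s)$. The conjugate of $E$ is again fully normalized, because its normalizer in $S$ contains the conjugate of $T$.

By Notation \ref{not:field}, after a further conjugation in $S$ some sparse power of $t^s$ is diagonal. Lemma \ref{lem:pattern} now gives $C_S(t^s)\le E\le Q$. So $Q=S$, and $t$ itself normalizes $S$. After conjugating in $S$ once more, Proposition \ref{prop:torus} applies to a power of $t$ and gives $E=U_i$.

In particular $T=S$, so all our conjugations took place in $N_{G_0}(S)$. This group permutes the $U_i$. Hence the original subgroup $E$ is also one of them, a contradiction.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Section \ref{sec:rank} covers all classical groups whose rank exceeds a constant depending on $p$. Only finitely many types remain. For each of them Section \ref{sec:field} covers all but finitely many $q$. In these cases (i) holds by Propositions \ref{prop:rank} and \ref{prop:field}. So $\F=\F_0$ by the Alperin--Goldschmidt Theorem, and (ii) follows from Proposition \ref{prop:amalgam}. If $O_p(\F)=1$, the same proposition gives first $J_0=I$ and then (iii).
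\end{proof}

\section{Appendix}

We deduce the Corollary. The Main Theorem covers Lie rank at least three.

In rank two the saturated fusion systems on $S$ are determined in \cite{RV,Cl} for $\PSL_3(q)$, in \cite{vB1} for $G_2(q)$ and $\PSU_4(q)$, and in \cite[Theorem A]{vB2} for $\PSU_5(q)$, ${}^3D_4(q)$ and ${}^2F_4(q)$. For each $p$, only finitely many of these groups support a system with $O_p(\F)=1$ other than the systems $\F_S(H)$ with $G\le H\le\Aut(G)$.

Let $G$ have rank one. If $G$ is $\PSL_2(q)$, $\Sz(q)$, ${}^2G_2(q)$, or $\PSU_3(q)$ with $q$ even, then $\Omega_1(S)$ is abelian and strongly closed. So it is normal in $\F$ by \cite[Corollary I.4.7]{AKO}, and there is no system with $O_p(\F)=1$. This proves the Corollary.

Finally let $G=\PSU_3(q)$ with $q$ odd. Then $S$ is the Heisenberg group over $\GF_q$, and so it is also a Sylow $p$-subgroup of $\PSL_3(q)$. The fusion system of $\PSL_3(q)$ has $O_p(\F)=1$, while $S$ is normal in the fusion system of any $H$ with $G\le H\le\Aut(G)$ and Sylow subgroup $S$. So these groups have to be left out of the conjecture.

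\end{document}
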